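# Shifted key positivity of involution Schubert polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the conjectures of Marberg and Scrimshaw that involution Schubert polynomials expand positively into $P$- and $Q$-key polynomials, that their crystals are direct sums of queer Demazure crystals, and that symplectic Grothendieck polynomials expand positively into $P$-Lascoux polynomials. All three decompositions are given by one explicit rule. The method also gives a positive expansion of double Grothendieck polynomials. We further prove the vexillary and uniqueness conjectures for $Q$-keys, and disprove the predicted multiplicity-freeness of the symplectic expansion.

## 1. Introduction

Schubert polynomials are sums of key polynomials [LS, RS]. Assaf and Schilling [AS] lifted this to a decomposition into Demazure crystals. Shimozono and Yu [SY] proved the $K$-theoretic version conjectured by Reiner and Yong [RY]; see also [OY].

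Marberg and Scrimshaw conjectured the following analogues for the closures of orthogonal and symplectic orbits in the flag variety.

1. The involution Schubert polynomials $\mathfrak S^{\rm Sp}_z$ and $\mathfrak S^{\rm O}_z$ of Wyser and Yong [WY] are nonnegative integer combinations of $P$-keys and $Q$-keys, respectively ([MS1]; [MS2, Conj. 1.1]).
2. The corresponding crystals are direct sums of Demazure $\mathfrak q_n$- and $\mathfrak q_n^+$-crystals [MS2, Conjs. 4.27, 4.28, 5.32, 5.34].
3. Symplectic Grothendieck polynomials expand positively into $P$-Lascoux polynomials [MS1].

The stable limits of these statements were known [HMP1, HMP2, H, M1, M2, MT]. In [MS2], statement 2 is established for dominant involutions and for orthogonal components indexed by one-row tableaux. It is also checked there by computer for fixed-point-free involutions in $S_8$ and involutions in $S_7$. Statement 3 is still recorded as a conjecture in [HW]. We prove all three.

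### 1.1. The polynomials

Write $[n]=\{1,\dots,n\}$ and $x\oplus y=x+y+\beta xy$. Let $\partial_i$ be the divided difference operator, and set
$$\pi_if=\partial_i\big(x_i(1+\beta x_{i+1})f\big).$$
The operator $\pi_i$ fixes $1$ and is linear over $s_i$-invariants. We have $\pi_v\pi_w=\pi_{v\circ w}$, where $\circ$ is the Demazure product.

This product acts on weak compositions: $s_i\circ\gamma$ exchanges $\gamma_i$ and $\gamma_{i+1}$ if $\gamma_i>\gamma_{i+1}$, and otherwise does nothing. It acts on finite sets through their indicator vectors. For a partition $\lambda$, the key polynomial $\kappa_{w\circ\lambda}$ is $\pi_wx^\lambda|_{\beta=0}$.

Throughout, $\mathsf K\in\{{\rm O},{\rm Sp}\}$. For a symmetric (self-conjugate) partition $\lambda$ and $\alpha=w\circ\lambda$, put
$$\Delta^{\rm Sp}_\lambda=\prod_{(i,j)\in\lambda,\ i<j}(x_i\oplus x_j),\qquad 
\Delta^{\rm O}_\lambda=\Delta^{\rm Sp}_\lambda\prod_{(i,i)\in\lambda}x_i,\qquad 
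L^{\mathsf K}_\alpha=\pi_w\Delta^{\mathsf K}_\lambda .$$
This is well defined because $\Delta_\lambda^{\mathsf K}$ is invariant under the stabilizer of $\lambda$. The polynomial $L^{\rm Sp}_\alpha$ is the *$P$-Lascoux polynomial*. If $\lambda$ has $d$ diagonal boxes, the *$P$- and $Q$-keys* are
$$\kappa^P_\alpha=L^{\rm Sp}_\alpha|_{\beta=0},\qquad \kappa^Q_\alpha=2^dL^{\rm O}_\alpha|_{\beta=0}.$$

Let $u_1,\dots,u_{N-1}$ generate the 0-Hecke algebra, with the braid relations and $u_i^2=\beta u_i$. We use two standard right modules [M1].

* **Type O.** The basis vectors $[z]$ are indexed by involutions in $S_N$, and $\mathbf e=[1]$. The product $[z]u_i$ is $[s_i\circ z\circ s_i]$ if $z(i)<z(i+1)$, and $\beta[z]$ otherwise.
* **Type Sp.** Here $N$ is even, the basis is indexed by fixed-point-free involutions, and $\mathbf e=[s_1s_3\cdots s_{N-1}]$. The product $[z]u_i$ is $[s_izs_i]$ if $z(i)<z(i+1)$, is $0$ if $z(i)=i+1$, and is $\beta[z]$ otherwise.

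A word $a_1\cdots a_l$ is a *$\mathsf K$-word for $z$* if $\mathbf eu_{a_1}\cdots u_{a_l}$ is a nonzero multiple of $[z]$. The multiple is then $\beta^{l-\ell_{\mathsf K}(z)}$, where $\ell_{\mathsf K}(z)$ is the least possible length. Words of that length are *reduced*. They are the usual involution words and fpf-involution words.

Put
$$h_i(x)=1+xu_i,\qquad A_m(x)=h_{N-1}(x)\cdots h_m(x),\qquad B_m(x)=h_m(x)\cdots h_{N-1}(x),$$
with $A_N=B_N=1$. Define $G_z^{\mathsf K}$ by
$$\mathbf e\,A_1(x_1)A_2(x_2)\cdots A_N(x_N)=\sum_zG^{\mathsf K}_z\,[z].\tag{1}$$
Then $G_z^{\rm Sp}$ is the symplectic Grothendieck polynomial [MP, §3]. The polynomial $G_z^{\rm O}$ is the involution Grothendieck polynomial, which in general differs from the $K$-class of the orthogonal orbit closure. At $\beta=0$ these become $\mathfrak S_z^{\rm Sp}$ and $2^{-{\rm cyc}(z)}\mathfrak S_z^{\rm O}$, where ${\rm cyc}(z)$ counts 2-cycles.

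### 1.2. The key of a shifted tableau

A *$\mathsf K$-tableau* is a shifted tableau of positive integers with strictly increasing rows and columns, drawn in matrix coordinates. Row $i$ begins in column $i$ in type O, and in column $i+1$ in type Sp. The first box of a row is its *leading* box. In type Sp we require the leading entries to be even.

We call $T$ a *(reduced) $\mathsf K$-tableau for $z$* if its row word, read from the bottom row up, is a (reduced) $\mathsf K$-word for $z$. For such tableaux the parity condition is automatic, since any leading entry can be commuted to the front of the word.

For $m\ge0$, define a symmetric partition $\nu^m(T)$ as follows. Take the boxes with entries at most $m$, together with their transposes. In type Sp, if $r$ leading entries are at most $m$, add the boxes $(1,1),\dots,(r,r)$, and add the *optional box* $(r+1,r+1)$ exactly when $m$ is odd. In both types, $\nu^m_1\le m$.

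In type O, let $\lambda(T)$ be the eventual value of $\nu^m(T)$. In type Sp there are two eventual values, and the stabilizer of one contains that of the other. Let $\lambda(T)$ be the one with the larger stabilizer. It contains the optional box exactly when the last row of $T$ has one box, and it is the skew-symmetric partition that [MS2] attaches to the shape of $T$.

**Definition.** Let $\omega_m(T)$ be the longest element of the stabilizer of $(\nu^m_1,\dots,\nu^m_{m+1})$ in $S_{m+1}$. For $M$ large, set
$$\omega(T)=\omega_0(T)\circ\omega_1(T)\circ\cdots\circ\omega_M(T),\qquad \alpha(T)=\omega(T)\circ\lambda(T).$$

The composition $\alpha(T)$ does not depend on $M$, since $\omega_m(T)$ fixes $\lambda(T)$ for $m\ge\max T$.

**Example.** For the Sp-tableau with rows $235$ and $46$, the partitions $\nu^1,\dots,\nu^6$ are
$$1,\quad 21,\quad 321,\quad 332,\quad 4331,\quad 4422.$$
Thus $\omega_4=s_1s_4$, $\omega_5=s_2s_5$, and $\alpha(T)=(2,4,4,0,2)$. This agrees with the value tabulated in [MS2].

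### 1.3. Results

**Theorem A.** In both types,
$$G_z^{\mathsf K}=\sum_T\beta^{|T|-\ell_{\mathsf K}(z)}L^{\mathsf K}_{\alpha(T)},$$
summed over the $\mathsf K$-tableaux for $z$. In particular, summing over reduced tableaux,
$$\mathfrak S_z^{\rm Sp}=\sum_T\kappa^P_{\alpha(T)},\qquad 
\mathfrak S_z^{\rm O}=\sum_T2^{{\rm cyc}(z)-{\rm rows}(T)}\kappa^Q_{\alpha(T)}.$$

The last exponent is nonnegative. Indeed, commuting the leading entries to the front creates ${\rm rows}(T)$ two-cycles, and later letters never reduce their number.

The next theorem uses the crystals of [MS2], recalled in Section 4. Their orthogonal tableaux may carry primes, which we ignore when computing $\alpha(T)$. In type Sp, a *descent* of $z$ means an $i$ with $i+1\neq z(i)>z(i+1)$.

**Theorem B.** Suppose $z$ has no descent greater than $n$. Let $T$ be the increasing tableau indexing a component of ${\rm BRF}^{\mathsf K}_n(z)$. Then $\alpha(T)\in\mathbb N^n$ and
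$${\rm BRF}^{\mathsf K}_n(T)\cong{\rm BRF}^{\mathsf K}_n(\alpha(T)),$$
as $\mathfrak q_n$-crystals in type Sp and as $\mathfrak q_n^+$-crystals in type O. Consequently ${\rm BRF}^{\mathsf K}_n(z,\phi)$ is a direct sum of Demazure crystals of the same type for every flag $\phi$.

Now let $T$ be an increasing tableau of ordinary shape, and let $\nu^m$ be the shape formed by its entries at most $m$. Define $\omega^{\rm row}(T)$ and $\omega^{\rm col}(T)$ as above, using the row lengths and the column lengths of the $\nu^m$, respectively.

**Theorem C.** The double Grothendieck polynomial of $w$ is
$$\mathfrak G_w(x;y)=\sum_T\beta^{|T|-\ell(w)}\,\pi^x_{\omega^{\rm col}(T)}\,\pi^y_{\omega^{\rm row}(T)}\prod_{(i,j)\in T}(x_j\oplus y_i),$$
summed over increasing tableaux whose row word is a Hecke word for $w$.

Setting $y=0$ recovers the Lascoux positivity theorem of [SY].

**Corollary D.**

1. If $z$ is a vexillary involution with Lehmer code $c(z)$, then $\mathfrak S^{\rm O}_z=\kappa^Q_{c(z)}$. Moreover ${\rm BRF}^{\rm O}_n(z)\cong{\rm BRF}^{\rm O}_n(c(z))$ when $z$ has no descent greater than $n$.
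2. Distinct rearrangements of symmetric partitions index distinct $Q$-keys.
3. Some $\mathfrak S_z^{\rm Sp}$ is not a multiplicity-free sum of $P$-keys.

Parts 1 and 2 prove [MS1, Conjs. 2.39 and 2.18] and [MS2, Conj. 5.39]. Part 3 disproves the multiplicity-free strengthening of statements 1 and 3 proposed in [MS1].

Section 2 uses the Yang–Baxter calculus of Fomin and Kirillov [FK], which was adapted to involutions in [HMP3]. The new step is to transport the product (1) across the boundary of a growing tableau. For other descriptions of classical keys by Demazure products, see [BBBG].

## 2. Proof of Theorems A and C

### 2.1. Local identities

We have $h_i(x)h_i(y)=h_i(x\oplus y)$. By [FK], $A_m(x)$ commutes with both $A_m(y)$ and $B_m(y)$. Therefore
$$B_m(y)A_m(x)=A_{m+1}(x)h_m(x\oplus y)B_{m+1}(y),$$
which gives
$$B_m(y)A_m(x)=B_{m+1}(y)A_{m+1}(x)+(x\oplus y)\,A_{m+1}(x)\,u_m\,B_{m+1}(y).\tag{2}$$

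**Lemma 2.1.** Let $w$ be the longest permutation of the interval $[a,b]$. Then
$$\begin{aligned}
A_m(x_a)\cdots A_m(x_b)&=\pi_w\big(A_m(x_a)A_{m+1}(x_{a+1})\cdots A_{m+1}(x_b)\big),\\
B_m(x_b)\cdots B_m(x_a)&=\pi_w\big(B_{m+1}(x_b)\cdots B_{m+1}(x_{a+1})B_m(x_a)\big).
\end{aligned}$$

*Proof.* We have
$$A_m(x_i)A_{m+1}(x_{i+1})=A_m(x_i)A_m(x_{i+1})\Big(1-\frac{x_{i+1}}{1+\beta x_{i+1}}u_m\Big).$$
The product $A_m(x_i)A_m(x_{i+1})$ is symmetric, and $\pi_i$ kills $x_{i+1}/(1+\beta x_{i+1})$. So $\pi_i$ sends the left side to $A_m(x_i)A_m(x_{i+1})$.

Applying $\pi_a,\dots,\pi_{b-1}$ in turn therefore produces the symmetric product $A_m(x_a)\cdots A_m(x_b)$. Since $\pi_w=\pi_w\pi_{b-1}\cdots\pi_a$, the first identity follows. Reversing all products gives the second. ∎

**Lemma 2.2.** In type O,
$$\mathbf eA_m(x)=\mathbf eB_m(x)=\mathbf eA_{m+1}(x)+x\,\mathbf e\,u_mB_{m+1}(x).\tag{3}$$
In type Sp, for odd $m$,
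$$\mathbf eA_m(x)=\mathbf eB_m(x)=\mathbf eB_{m+1}(x).\tag{4}$$

*Proof.* We omit $x$ and use downward induction from the immediate case $m=N-1$.

In type O we have $\mathbf eu_{m+1}u_m=\mathbf eu_mu_{m+1}$. Hence
$$\mathbf eA_m=\mathbf eB_{m+1}h_m=\mathbf eh_{m+1}h_mB_{m+2}=\mathbf eB_m.$$
Expanding the first factor of $B_m$ gives the second equality in (3).

In type Sp, for odd $m$, we have $\mathbf eu_m=0$ and $\mathbf eu_{m+1}u_m=\mathbf eu_{m+1}u_{m+2}$. Hence
$$\mathbf eA_m=\mathbf eB_{m+3}h_{m+1}h_m=\mathbf eh_{m+1}h_{m+2}B_{m+3}=\mathbf eB_{m+1}=\mathbf eB_m.\qquad∎$$

### 2.2. Growing a tableau

Let $T$ be a $\mathsf K$-tableau with entries at most $m$, where $m<N$. Follow the boundary of $\nu^m(T)$ northeast from the main diagonal, and continue along the top edge of the quadrant through column $N$.

This path has $N$ steps. Label each vertical step by its row and each horizontal step by its column. Every label in $[N]$ occurs once. Number the vertices $0,\dots,N$, so that vertex $k$ lies on the diagonal $j-i=k$.

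If step $k$ has label $q$, put
$$F_k=\begin{cases}B_{m+1}(x_q)&\text{if the step is vertical},\\ A_{\max(m+1,q)}(x_q)&\text{if it is horizontal.}\end{cases}$$
Let $D_k$ be the product of the $u_{T(i,j)}$ over the boxes of $T$ with $j-i=k$. These generators commute. Define
$$W_m(T)=\mathbf e\,D_0F_1D_1F_2\cdots F_ND_N,\qquad \Delta_T=\Delta^{\mathsf K}_{\lambda(T)}.$$

Then $W_0(\varnothing)$ is the left side of (1). At the other extreme, $W_{N-1}(T)=\mathbf eD_0D_1\cdots D_N$ is $\mathbf e$ times the row word of $T$. To see this, note that if two entries differ by at most one, then one lies weakly southwest of the other. That entry comes first in both the diagonal and the row reading orders.

**Lemma 2.3.** Let $1\le m<N$, and suppose all entries of $T$ are less than $m$. Then
$$\Delta_TW_{m-1}(T)=\pi_{\omega_{m-1}(T)}\sum_{T^+}\Delta_{T^+}W_m(T^+),$$
where $T^+$ runs over the $\mathsf K$-tableaux obtained by adding a possibly empty set of boxes with entry $m$.

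*Proof.* Put $\nu=\nu^{m-1}(T)$. Since $\nu_1<m$, the first $m$ steps of the path have label set $[m]$, and step $m$ is horizontal. Later steps contribute $A_q(x_q)$ on both sides and can be ignored. Among the first $m$ steps, the label sets of the maximal straight runs are exactly the maximal intervals of $[m]$ on which $\nu$ is constant.

Cut this part of the path at the southeast vertices of the removable boxes of $\nu$. Each piece is a vertical run followed by a horizontal run, except that the first piece may be only a horizontal run.

An entry $m-1$ can only occupy a removable box of $\nu$. In type Sp this uses the fact that the optional box is absent when $m-1$ is even. Thus, at a vertex that is not a cut, $D_k$ involves only letters at most $m-2$. It commutes with every $u_j$ with $j\ge m$, so we may set it aside during the following calculation and restore it afterwards.

Apply Lemma 2.1 to every run. The runs involve disjoint sets of variables, so the operators combine into $\pi_{\omega_{m-1}(T)}$. Inside this operator, every factor now has subscript $m+1$, except the last factor of each vertical run and the first factor of each horizontal run.

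In a piece with both runs, these two factors are $B_m(x_i)A_m(x_j)$, where $(i,j)$ is an addable box of $\nu$ above the diagonal. Apply (2). Its first term leaves the path unchanged. Its second term moves the path across $(i,j)$, inserts $u_m$ into $D_{j-i}$, and contributes the weight $x_i\oplus x_j$. This is exactly the effect of placing $m$ in that box.

It remains to treat the start of the path.

* *Type O.* A diagonal box $(q,q)$ is addable exactly when the first step is horizontal with label $q$. Equation (3) then either leaves that box empty or fills it with $m$, with weight $x_q$.
* *Type Sp, $m$ odd.* The optional box is absent from $\nu$. So the first step is horizontal and no leading box is addable, as the parity condition requires. Equation (4) replaces the first factor $A_m$ by $B_{m+1}$. This adds the optional box with weight $1$.
* *Type Sp, $m$ even.* The optional box $(q,q)$ is present in $\nu$. If the leading box $(q,q+1)$ is added, the new path already bounds $\nu^m(T^+)$. Otherwise its first factor is $B_{m+1}(x_q)$, which (4) replaces by $A_{m+1}(x_q)$. This removes the optional box.

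We have proved
$$W_{m-1}(T)=\pi_{\omega_{m-1}(T)}\sum_{T^+}\frac{\Delta_{T^+}}{\Delta_T}W_m(T^+).$$
Finally, $\Delta_T=\Delta_\nu^{\mathsf K}$ is invariant under the stabilizer of $\nu$, so multiplication by $\Delta_T$ commutes with $\pi_{\omega_{m-1}(T)}$. ∎

*Proof of Theorem A.* Iterating Lemma 2.3 gives
$$W_0(\varnothing)=\sum_T\big(\pi_{\omega_0(T)}\cdots\pi_{\omega_{N-2}(T)}\Delta_T\big)W_{N-1}(T)=\sum_TL^{\mathsf K}_{\alpha(T)}W_{N-1}(T),$$
summed over $\mathsf K$-tableaux with entries less than $N$. Take the coefficient of $[z]$. ∎

*Proof of Theorem C.* By [FK],
$$B_N(y_N)\cdots B_1(y_1)A_1(x_1)\cdots A_N(x_N)=\sum_w\mathfrak G_w(x;y)u_w.$$
Define $W_m(T)$ in the Hecke algebra using the whole boundary of $T$, from row $N$ to column $N$. Attach $B_{\max(m+1,i)}(y_i)$ to the step in row $i$ and $A_{\max(m+1,j)}(x_j)$ to the step in column $j$. Place the diagonal products at the vertices as before.

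Now repeat the proof of Lemma 2.3 on the steps with labels at most $m$. Every piece has both a vertical and a horizontal run, so only Lemma 2.1 and (2) are needed. The vertical runs give the stabilizer of the row lengths, acting on $y$. The horizontal runs give the stabilizer of the column lengths, acting on $x$. Iterate and take the coefficient of $u_w$. ∎

## 3. Increasing suffixes

Equality of characters does not identify subcrystals. For Theorem B we show that $\omega(T)$ and the recording tableau determine every increasing suffix of a word with insertion tableau $T$.

### 3.1. Insertion

We recall orthogonal and symplectic Edelman–Greene insertion [HMP1, M1, M2]. Regard empty boxes as containing $\infty$. To insert $v$ into a row or column, find its first entry $y\ge v$.

* If $y=v$, change nothing and pass on $v+1$.
* If $y>v$, replace $y$ by $v$ and pass on $y$. Stop if $y=\infty$.
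* *Exception.* In type Sp, if $y=v+1$ is a leading entry, change nothing and pass on $v+2$.

Insertion starts in row 1. Letters are passed to the next row until a leading box is hit, and from then on to the next column. In type Sp, a hit with $y=v$ does not cause this switch. The recording tableau records each new box and whether the insertion ended in a row or a column.

The insertion tableau of a reduced $\mathsf K$-word is a reduced $\mathsf K$-tableau. We also use the descent property of these algorithms: when an increasing sequence of letters is inserted, the insertions ending in columns come first, and their new boxes lie in strictly increasing rows. The remaining new boxes lie in strictly increasing columns. This is the property underlying the semistandard correspondences in [M1, M2]; see also [H, §4].

The *terminal index* of an insertion is the column of the new box if the insertion ends in a row, and the row of the new box otherwise. Once row $i$ is nonempty, columns $1,\dots,i$ are full. So terminal indices strictly increase along an increasing sequence of letters.

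The *blocks* of $\nu^m(T)$ are the maximal intervals of $[m+1]$ on which it is constant. We view them as groups of columns of equal height. The blocks of $\lambda(T)$ are defined in the same way inside $[\lambda_1]$. To *pack* a set in an interval is to move its elements in that interval as far right as possible. Thus $\omega_m(T)\circ S$ is obtained by packing $S$ in each block of $\nu^m(T)$.

**Proposition 3.1.** Suppose a reduced $\mathsf K$-word ends in $c_1<\dots<c_k$. Let $T_s$ be the tableau obtained after inserting $c_s$, and let $t_s$ be the terminal index of that insertion. Put $S_0=\varnothing$, and form $S_s$ by packing $S_{s-1}\cup\{t_s\}$ in the blocks of $\lambda(T_s)$. Then
$$\{c_1,\dots,c_k\}=\omega(T_k)\circ S_k.$$

The set $S_k$ depends only on $k$ and the recording tableau.

### 3.2. A single insertion

Let $T$ result from inserting $c$ into $T'$. Extend both tableaux symmetrically, and write $\nu^m=\nu^m(T)$ and $\rho^m=\nu^m(T')$.

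Record each step as $(v,v^+,b)$, where $v$ is the letter inserted and $v^+$ is the letter passed on. For a row step, $b$ is the box that is hit. For a column step, $b$ is the transpose of that box. Record an exceptional step in row $d$ as two steps,
$$(v,\ v+1,\ (d,d)),\qquad(v+1,\ v+2,\ (d+1,d)).$$
A step is *strict* if it changes the tableau. A *turn* is a strict step in type Sp with box $(d,d+1)$.

We need three observations.

**(I1)** A strict step has $T(b)=v$ and $T'(b)=v^+$. A non-strict step has $v^+=v+1$ and, unless $b$ is the diagonal box of an exceptional step, $T(b)=T'(b)=v$. This holds because the inserted letters increase, so no box is hit twice.

**(I2)** If consecutive steps have boxes $(i^-,j^-)$ and $(i,j)$, then $i=i^-+1$ and $j\le j^-$. The only exception is after a turn at $(d,d+1)$, when $i=d+2$ and $j\le d$.

Indeed, the neighbour of the hit box in the next row or column has entry at least $v^+$. This covers every case except a leading hit with $y=v$ in type Sp. That step passes on an odd letter smaller than the next leading entry. Since the leading entries of $T$ are even, the next step is exceptional, and the claim again holds.

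**(I3)** A non-strict step with box $(i,j)$ and $j>i+1$ has $T'(i,j+1)=v+1$.

Here all earlier steps are ordinary Edelman–Greene steps. So row $i$ of $T'$, followed by $v$, is a factor of a reduced word. The two copies of $v$ in it must be separated by $v+1$.

For $m\ge c$, the *active step at level $m$* is the one with $v\le m<v^+$. Denote its box by $(i_m,j_m)$, and set $j_{c-1}=c$. For large $m$, the number $j_m$ is the terminal index. For $m<c$ we have $\rho^m=\nu^m$.

**Lemma 3.2.** Let $m\ge c$ and $b=(i,j)=(i_m,j_m)$.

(a) If the active step is non-strict, then $\rho^m=\nu^m$. If it is strict and not a turn, then $\rho^m=\nu^m\setminus\{(i,j),(j,i)\}$. For a turn at $(d,d+1)$, the first $d-1$ columns of $\rho^m$ and $\nu^m$ agree and have height greater than $d$, while $\rho^m_d\le d$.

(b) The box $b$ is removable from $\nu^m$, except during a turn with $m$ odd, when $(j,j)$ is removable instead. In all cases $\nu_i^m=j$, and $j$ is the last column of its block.

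(c) If $m=v$, then $b\notin\nu^{m-1}$, but the boxes immediately above and to the left of $b$, when they exist, belong to $\nu^{m-1}$.

(d) In type Sp, if $m$ is even and $\nu^m_j=j+1$, then $T(j,j+1)=m$.

*Proof.* Part (a) follows from (I1). In type Sp, the diagonal boxes of $\nu^m$ and $\rho^m$ can differ only if their leading boxes differ.

For (b), a strict step has $T'(b)>m$. So no box to the right of or below $b$ lies in $\nu^m$, apart from the optional box during a turn. A non-strict step with $T(b)=m$ gives a removable box; if this box is adjacent to the diagonal in type Sp, then $m$ is even and the optional box is absent. Finally, the diagonal box of an exceptional step is the optional box at the odd level $m$.

Part (c) follows from strict increase of rows and columns, with two checks in type Sp. If $b$ is $(d,d+1)$ or $(d+1,d)$, then $m$ is even, and $(d,d)$ is the optional box of $\nu^{m-1}$. If $b=(d,d)$, then $m-1$ is even, $T(d,d+1)=m+1$, and $T(d-1,d)\le m-1$ when $d>1$.

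In (d), part (b) gives $b=(j+1,j)$. By (I2), such a box occurs only in the second half of an exceptional step. ∎

### 3.3. Proof of Proposition 3.1

We use induction on $k$, the case $k=0$ being trivial. Apply the notation above to the insertion of $c=c_k$, so that $T=T_k$. By Lemma 3.2(b) at large levels, $\max S_s=t_s$ for every $s\ge1$.

Fix $M$ large and set
$$X^m=\omega_m(T)\circ\cdots\circ\omega_M(T)\circ(S_{k-1}\cup\{t_k\}),$$
$$Y^m=\omega_m(T')\circ\cdots\circ\omega_M(T')\circ S_{k-1}.$$
Then $X^{M-1}=S_k$, and $X^0=\omega(T)\circ S_k$.

A *truncated block at level $m$* is the intersection of a block with $[j_m-1]$. Let $\Pi_m$ and $\Pi'_m$ denote packing in the truncated blocks of $\nu^m$ and $\rho^m$. As part of the induction, we prove
$$Y^m\subseteq[j_m-1],\qquad X^m=\{j_m\}\cup\Pi_mY^m\qquad(c-1\le m\le M).\tag{5}$$

This suffices. At level $c-1$, it gives $X^{c-1}=\{c\}\cup Y^{c-1}$. At lower levels, $\omega_m(T)=\omega_m(T')\in S_{c-1}$. Hence $X^0=\{c\}\cup Y^0$, as required.

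If $k\ge2$, then (5) for the preceding insertion says that $\max Y^m$ is the column of that insertion's active box, for all $m\ge c_{k-1}$.

**Step 1: $j_{m-1}$ is the last column of the block of $\nu^{m-1}$ containing $j_m$.**

If the same step is active at both levels, this is Lemma 3.2(b). If different steps are active, then (I2) and parts (b) and (c) show that both columns have height $i_m-1$ in $\nu^{m-1}$. After a turn, this uses that $m$ is a leading entry of $T'$, so $m-1$ is odd. Finally, if $m=c$, then column $j_m$ of $\nu^{c-1}$ is empty, and the block of empty columns ends at $c$.

**Step 2: $Y^m\subseteq[j_m-1]$.**

We use downward induction, proving the stronger bound $Y^m\subseteq[d-1]$ during a turn at $(d,d+1)$. We may assume $k\ge2$.

At level $M$ we have $\max Y^M=t_{k-1}<t_k$. If the last step is a turn, then $t_{k-1}\ne d$, because columns $d$ and $d+1$ of $\rho^m$ have equal height for large even $m$.

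To pass from $m$ to $m-1$, it is enough to find a block boundary of $\rho^{m-1}$ that prevents the set from moving too far. There are three cases.

* If a turn is active at level $m-1$, then $Y^m\subseteq[d-1]$ by induction and (I2). A block begins at $d$, by Lemma 3.2(a).
* If another strict step is active at level $m-1$, a block begins at $j_{m-1}$, by parts (a) and (b).
* Otherwise $\rho^{m-1}=\nu^{m-1}$, and a block begins at $j_m\le j_{m-1}$, by part (c).

**Step 3: the equality in (5).**

It holds at level $M$. Assume it at level $m\ge c$, and write $Y=Y^m$ and $(i,j)=(i_m,j_m)$. By Steps 1 and 2, we must show
$$\Pi_{m-1}\Pi_mY=\Pi_{m-1}\Pi'_{m-1}Y.\tag{6}$$

Call a level $l\ge c$ *special* if its active step is strict and $i_l<j_l$. By Lemma 3.2(a), the columns of $\nu^l$ and $\rho^l$ in $[j_l-1]$ agree, except that column $i_l$ is shorter in $\rho^l$ when $l$ is special.

Define two intervals.

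* If $m$ is special, let $I$ be the truncated block of $\nu^m$ containing $i$. It ends at $i$. Otherwise let $I=\varnothing$.
* If $m-1$ is special, let $J$ be the truncated block of $\rho^{m-1}$ containing $i_{m-1}$. It begins at $i_{m-1}$. Otherwise let $J=\varnothing$.

Every truncated block of $\nu^m$ other than $I$ lies in a block of $\rho^m$, where $Y$ is already packed. Every truncated block of $\rho^{m-1}$ other than $J$ lies in a block of $\nu^{m-1}$. Writing $p_I$ and $p_J$ for packing in $I$ and $J$, equation (6) becomes
$$\Pi_{m-1}p_IY=\Pi_{m-1}p_JY.\tag{7}$$

*Claim.* If $m$ and $m-1$ are special and $j_{m-1}=j$, then
$$i\in Y\ \Longrightarrow\ J\cap[i,\infty)\subseteq Y.\tag{8}$$

This is trivial if $i=j-1$. Otherwise neither active step is a turn. The columns in $J$ have height $j-1$ in $\rho^{m-1}$, and $\rho^m_i=j-1$. Thus $J\cap[i,\infty)$ lies in one block of $\rho^m$, which proves (8), unless one of these columns loses a box between the two levels.

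That box could only be the optional box $(j-1,j-1)$ in type Sp. In this case $m$ is even, $T'(j-2,j-1)<m$, and the columns $i,\dots,j-2$ have height $j-1$ in $\rho^m$. If $i\in Y$, then $[i,j-2]\subseteq Y$. If also $j-1\notin Y$, then $\max Y=j-2$. Lemma 3.2(d), applied to the preceding insertion, gives $T'(j-2,j-1)=m$. This contradiction proves the claim.

We now prove (7) in three cases.

*Case 1: the same step is active at both levels.* We may assume both levels are special. The columns in $I$ have height $j$ in both $\nu^m$ and $\nu^{m-1}$, so the left side of (7) is $\Pi_{m-1}Y$. By (8), $p_J$ does not vacate the position $i=\min J$. Since $J\setminus\{i\}$ lies in one block of $\nu^{m-1}$, the right side is also $\Pi_{m-1}Y$.

*Case 2: the steps differ, both levels are special, and $j_{m-1}=j$.* Then $T'(i-1,j)=m$, so $\rho^m_{i-1}=j$. Lemma 3.2 also gives $\rho^{m-1}_{i-1}=\rho^{m-1}_i=j-1$. Hence
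$$I=[e,i],\qquad J=[i-1,f],\qquad e<i\le f.$$
Each of $[e,i-1]$ and $[i,f]$ lies in a block of $\nu^{m-1}$. It therefore suffices to compare the numbers of elements that $p_I$ and $p_J$ move from the first interval to the second.

The set $Y$ is packed in $[e,i-1]$. So $p_I$ moves one element if $i-1\in Y$ and $i\notin Y$, and none otherwise. By (8), the same is true of $p_J$.

*Case 3: all remaining cases.* We show that $|I|\le1$ and $|J|\le1$, so that both packings are trivial.

Suppose $m$ is special and $i>1$. The preceding step has box $(i-1,j^-)$ with $j^-\ge j$. If $j^->j$, then $(i-1,j+1)\in\nu^m$. If $j^-=j$, that step is non-strict, since we are not in Case 2, and (I3) gives the same conclusion. Thus $I=\{i\}$.

Suppose $m-1$ is special, with box $(i^-,j^-)$. If $i^-=j^--1$, then $J=\{i^-\}$ by truncation. Otherwise $i=i^-+1<j^-$. Equality $j=j^-$ would give $T'(i,j)>T'(i^-,j)=m$, putting us in Case 2. So $j<j^-$, and Lemma 3.2 gives
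$$\rho^{m-1}_{i^-}=j^--1\ge j>\rho^{m-1}_i.$$
Thus $J=\{i^-\}$.

This proves (7), hence (5), and the proposition. ∎

## 4. Proof of Theorem B

### 4.1. The crystals

We first work without primes and use the following known results.

**(C1)** ([M2, §3]; [MS2, §§3–5].) The words with a given reduced insertion tableau $T$ form one equivalence class under the Coxeter–Knuth moves and a move on the first two letters. That move exchanges the two letters, except that in type Sp it sends $a(a\pm1)$ to $a(a\mp1)$.

Let $\mu$ be the shape of $T$, and let $n\ge\ell(\mu)$. The factorizations of these words into $n$ decreasing factors form a connected normal $\mathfrak q_n$-crystal ${\rm RF}_n(T)$, with highest weight $\mu$ and character $P_\mu$. Its $\mathfrak{gl}_n$-components are indexed by the Coxeter–Knuth classes. The operators $e_i,f_i$ involve only factors $i,i+1$, and $e_{\bar1},f_{\bar1}$ involve only the first two factors.

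The same statements hold for increasing factorizations. For these, the recording tableau is an isomorphism onto a crystal depending only on $\mu$ and $n$.

A decreasing factorization is *bounded* if every letter of its $i$th factor is at least $i$. Write ${\rm BRF}_n(T)$ for the bounded subset. For a subset $X$ of a crystal, put
$$\mathfrak D_iX=\{b:e_i^kb\in X\text{ for some }k\ge0\}.$$

**(C2)** ([K], [RS, Thm. 5], [AS]; see [MS2, §3.4].) Let $\mathcal C$ be a Coxeter–Knuth class, and let its component have highest weight element $b$ of weight $\eta$. The Demazure subcrystals $\mathcal D_{\mathcal C}(w\circ\eta)=\mathfrak D_w\{b\}$ satisfy
$$\mathfrak D_i\mathcal D_{\mathcal C}(\gamma)=\mathcal D_{\mathcal C}(s_i\circ\gamma).$$
For large $n$, the bounded subset of the component is $\mathcal D_{\mathcal C}(\gamma(\mathcal C))$, where $\gamma(\mathcal C)$ is the content of the left nil key.

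Explicitly, let $\eta'$ be the conjugate of $\eta$, and let $1\le h\le\eta_1$. Some word in $\mathcal C$ has maximal increasing runs whose lengths rearrange $\eta'$, with last run of length $\eta'_h$. For every such word, the letters of that last run form the set $\{i:\gamma(\mathcal C)_i\ge h\}$.

Let $T_\lambda$ be the $\mathsf K$-tableau with $\lambda(T_\lambda)=\lambda$ and entry $i+j-1$ in box $(i,j)$. It is the unique reduced tableau for the dominant involution of shape $\lambda$ [MS2, Props. 4.13 and 5.17]. Let $\sigma_\alpha$ be the shortest permutation taking $\lambda$ to $\alpha$. The Demazure crystals of [MS2] are
$${\rm BRF}_n^{\mathsf K}(\alpha)=\mathfrak D_{\sigma_\alpha}{\rm BRF}_n^{\mathsf K}(T_\lambda).$$
In type Sp these use the factorizations just described. In type O they use their primed versions, which we treat at the end.

### 4.2. Two lemmas

**Lemma 4.1.** Let $U$ and $T$ be reduced $\mathsf K$-tableaux of shape $\mu$, and let $n\ge|\mu|$. Identify words with factorizations of weight $(1^{|\mu|})$. Then the isomorphism $\Psi:{\rm RF}_n(U)\to{\rm RF}_n(T)$ preserves the descent sets and recording tableaux of words.

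*Proof.* Let $\Phi$ be the bijection on words that preserves recording tableaux. By (C1), it comes from the isomorphism of the crystals of increasing factorizations.

In either kind of crystal, the vanishing or nonvanishing of $e_ia$ determines whether a word $a$ has a descent at $i$. So $\Phi$ and $\Psi$ both preserve descents.

The words connected to $a$ by operators with indices $i,i+1$ are just $a$ and its image under the Coxeter–Knuth move in positions $i,i+1,i+2$, when that move applies. Similarly, the indices $1,\bar1$ detect the move on the first two letters. Hence $\Phi$ and $\Psi$ commute with all the moves.

Since $x^\mu$ has coefficient $1$ in $P_\mu$, each of the two classes contains exactly one word that splits into decreasing factors of lengths $\mu_1,\mu_2,\dots$. Both bijections match these two words. The moves connect each class, so $\Phi=\Psi$ on words. ∎

**Lemma 4.2.** Every $\omega_m(T_\lambda)$ fixes $\lambda$.

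*Proof.* For $q\le m+1$ we have $\nu^m_q=\min(\tilde\lambda_q,m+1-q)$. Here $\tilde\lambda=\lambda$ in type O. In type Sp, $\tilde\lambda$ is the eventual shape at levels with the parity of $m$. Therefore $\nu^m_q=\nu^m_{q+1}$, with $q\le m$, forces $\tilde\lambda_q=\tilde\lambda_{q+1}$, and hence $\lambda_q=\lambda_{q+1}$. ∎

### 4.3. Completion of the proof

Let $T$ be a reduced $\mathsf K$-tableau for $z$. Put $\lambda=\lambda(T)$, $\alpha=\alpha(T)$ and $U=T_\lambda$. First take $n$ large, and let $\Psi$ be as in Lemma 4.1.

Let $\mathcal C$ be a Coxeter–Knuth class of words with insertion tableau $U$, and put $\mathcal C^*=\Psi(\mathcal C)$. Fix $h$ and choose $a\in\mathcal C$ as in (C2). By Lemma 4.1, the word $\Psi(a)$ has the same run lengths and the same recording tableau. Proposition 3.1 therefore gives a single set $S$, packed in the blocks of $\lambda$, such that
$$\{i:\gamma(\mathcal C)_i\ge h\}=\omega(U)\circ S,\qquad 
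\{i:\gamma(\mathcal C^*)_i\ge h\}=\omega(T)\circ S.$$

The stabilizer of $\lambda$ fixes $S$ under the action $\circ$. So the first set is $S$, by Lemma 4.2. The second is $\sigma_\alpha\circ S$, because $\omega(T)=\sigma_\alpha\circ v$ for some $v$ in that stabilizer.

The action $\circ$ commutes with taking the sets $\{i:\gamma_i\ge h\}$. Hence $\gamma(\mathcal C^*)=\sigma_\alpha\circ\gamma(\mathcal C)$. Taking the union over $\mathcal C$ and using (C2), we obtain
$$\Psi\big(\mathfrak D_{\sigma_\alpha}{\rm BRF}_n(U)\big)={\rm BRF}_n(T).\tag{9}$$

*The bound on $n$.* Suppose $T$ is nonempty, and let $c$ be the last entry of its first row. In computing $\omega(T)\circ[\lambda_1]$, the largest element stays at $\lambda_1$ at levels $m\ge c$. It moves to $c$ at level $c-1$ and then stays there. So the last nonzero part of $\alpha$ is in position $c$.

The row word of $T$ ends in $c$, so $c$ is a descent of $z$. Thus $\alpha\in\mathbb N^n$ for every $n$ allowed in the theorem.

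For such $n$, we have $\sigma_\alpha\in S_n$, and the dominant character $\Delta^{\mathsf K}_\lambda|_{\beta=0}$ involves only $x_1,\dots,x_n$. Both sides of (9), formed in large rank, therefore have all weights in $\mathbb N^n$. Restricted to elements with such weights, $\Psi$ commutes with the operators indexed by $\bar1,1,\dots,n-1$, which determine the others. So (9) holds for this $n$. This proves the isomorphism in type Sp.

*Primes.* Let $T^+$ be an increasing orthogonal reduced tableau in the sense of [MS2], with unprimed version $T$. The primed crystals ${\rm RF}^{\rm O}_n(U)$ and ${\rm RF}^{\rm O}_n(T^+)$ are connected normal $\mathfrak q_n^+$-crystals with the same highest weight. Let $\Psi^+$ be the isomorphism between them.

By [MS2, Prop. 5.10], removing primes commutes with all $\mathfrak q_n$-operators and is constant along the additional $\mathfrak q_n^+$-edges. In particular, it sends highest weight elements to highest weight elements. Connectedness now gives
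$${\rm unprime}(\Psi^+b)=\Psi({\rm unprime}(b))\quad\text{for all }b.$$
Boundedness ignores primes, and hence so does membership in $\mathfrak D_{\sigma_\alpha}{\rm BRF}^{\rm O}_n(U)$. Thus (9) lifts to $\Psi^+$.

Finally, the assertion for arbitrary flags follows from the assertion for components by [MS2, Props. 4.30 and 5.36]. ∎

## 5. Proof of Corollary D

Set $\beta=0$. We use the following fact from [MS1, Thm. 2.35]. For the longest element $w_0\in S_n$ and large $n$, the operator $\pi_{w_0}$ sends a $P$- or $Q$-key of shifted shape $\mu$ to $P_\mu$ or $Q_\mu$ in $n$ variables.

**Part 1.** For vexillary $z$, the function $2^{{\rm cyc}(z)}\sum_TP_{{\rm shape}(T)}$, summed over reduced O-tableaux for $z$, is a single Schur $Q$-function [HMP1]. So there is exactly one such $T$, it has ${\rm cyc}(z)$ rows, and the primed crystal of $z$ is connected.

The symmetric extension of $T$ is an ordinary increasing tableau with $2\ell_{\rm O}(z)-{\rm cyc}(z)=\ell(z)$ boxes. Its diagonal reading word gives the product $\cdots D_2D_1D_0D_1D_2\cdots$. It is therefore a Hecke word for $z$, and by its length it is reduced.

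Theorem C at $y=0$ now shows that $\kappa_{\alpha(T)}$ occurs in $\mathfrak S_z$. But $\mathfrak S_z=\kappa_{c(z)}$ by [RS, Thm. 22]. Hence $\alpha(T)=c(z)$, and Theorems A and B finish the proof.

**Part 2.** Symmetrizing $\kappa^Q_\alpha$ recovers $\mu$, and hence $\lambda$. It remains to recover the set $\{i:\alpha_i\ge\lambda_q\}=\sigma_\alpha\circ[q]$ whenever $\lambda_q>\lambda_{q+1}$.

Let $\tau$ be the linear map $\kappa_\gamma\mapsto\kappa_{(0,\gamma)}$. Then $\tau\pi_i=\pi_{i+1}\tau$, and (C2) gives $\tau\mathfrak S_w=\mathfrak S_{1\times w}$. With $k=|\mu|$, define
$$\theta f=(\tau^kf)(\underbrace{1,\dots,1}_k,x_1,x_2,\dots).$$
The map $\theta$ commutes with every $\pi_i$. If $\ell(w)=k$, the bounded-factorization formula for Schubert polynomials shows that $\theta\mathfrak S_w$ is a combination, with strictly positive coefficients, of those $\mathfrak S_v$ for which a reduced word of $v$ is a suffix of a reduced word of $w$.

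The dominant involution $z$ of shape $\lambda$ satisfies $z(q+1)<z(i)$ for all $i\le q$. Any involution with this property has an involution word ending in $12\cdots q$. Indeed, $q$ is a descent, and removing it gives $zs_q$ if $z(q)=q+1$, and $s_qzs_q$ otherwise. In both cases the result has the same property with $q-1$ in place of $q$.

Since $\kappa^Q_\lambda=\mathfrak S_z^{\rm O}$, it follows that $\theta\kappa_\lambda^Q$ is key-positive and contains $\mathfrak S_{s_1\cdots s_q}=\kappa_{(1^q)}$. Now consider the $q$-element sets whose indicator vectors index keys occurring in
$$\theta\kappa^Q_\alpha=\pi_{\sigma_\alpha}\theta\kappa_\lambda^Q.$$
The action $\circ$ preserves the componentwise order on $q$-element sets, so the least of these sets is $\sigma_\alpha\circ[q]$. Thus $\kappa_\alpha^Q$ determines $\alpha$.

**Part 3.** Let $z$ be the fixed-point-free involution whose reduced Sp-words are the permutations of $2,4,\dots,72$. Then
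$$\mathfrak S_z^{\rm Sp}=\prod_{i=1}^{36}(x_1+\dots+x_{2i}).$$
Take $\mu=(8,7,\dots,1)$. By Theorem A, symmetrization, and linear independence of the Schur $P$-functions, every expression of $\mathfrak S_z^{\rm Sp}$ as a sum of $P$-keys has as many terms of shape $\mu$ as there are standard shifted tableaux of that shape. This number is
$$36!\prod_{i=0}^7\frac{i!}{(2i+1)!}=108\,995\,910\,720.$$

Here $\lambda=(9^9)$ and $\kappa^P_\lambda=s_\mu(x_1,\dots,x_9)=\kappa_{(0,1,\dots,8)}$. So a $P$-key $\kappa^P_\alpha$ of this shape involves the variable indexed by the last nonzero position of $\alpha$. All $P$-keys have nonnegative coefficients [MS1], so only $\alpha\in\mathbb N^{72}$ can occur. There are just
$$\binom{72}{9}=85\,113\,005\,120$$
such compositions. Some term must therefore be repeated. ∎

## References

Numbered references to [MS1] and [MS2] follow their 2023 arXiv versions.

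[AS] S. Assaf and A. Schilling, *A Demazure crystal construction for Schubert polynomials*, Algebr. Comb. 1 (2018).

[BBBG] B. Brubaker, V. Buciumas, D. Bump and H. Gustafsson, *Colored five-vertex models and Demazure atoms*, arXiv:1902.01795.

[FK] S. Fomin and A. N. Kirillov, *Grothendieck polynomials and the Yang–Baxter equation*, Proc. FPSAC 1994.

[H] T. Hiroshima, *Queer supercrystal structure for increasing factorizations of fixed-point-free involution words*, arXiv:1907.10836.

[HMP1] Z. Hamaker, E. Marberg and B. Pawlowski, *Schur P-positivity and involution Stanley symmetric functions*, Int. Math. Res. Not. (2019).

[HMP2] Z. Hamaker, E. Marberg and B. Pawlowski, *Fixed-point-free involutions and Schur P-positivity*, J. Comb. 11 (2020).

[HMP3] Z. Hamaker, E. Marberg and B. Pawlowski, *Involution pipe dreams*, Canad. J. Math. 74 (2022).

[HW] Z. Hamaker and A. Weigandt, *Symplectic bumpless pipe dreams*, arXiv:2611.34697.

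[K] M. Kashiwara, *The crystal base and Littelmann's refined Demazure character formula*, Duke Math. J. 71 (1993).

[LS] A. Lascoux and M.-P. Schützenberger, *Tableaux and noncommutative Schubert polynomials*, Funct. Anal. Appl. 23 (1989).

[M1] E. Marberg, *A symplectic refinement of shifted Hecke insertion*, J. Combin. Theory Ser. A 173 (2020).

[M2] E. Marberg, *Bumping operators and insertion algorithms for queer supercrystals*, Selecta Math. 28 (2022); arXiv:1910.02261.

[MP] E. Marberg and B. Pawlowski, *K-theory formulas for orthogonal and symplectic orbit closures*, Adv. Math. 372 (2020).

[MS1] E. Marberg and T. Scrimshaw, *Key and Lascoux polynomials for symmetric orbit closures*, arXiv:2302.04226.

[MS2] E. Marberg and T. Scrimshaw, *Crystals for shifted key polynomials*, arXiv:2306.00336.

[MT] E. Marberg and K. H. Tong, *Highest weight crystals for Schur Q-functions*, arXiv:2112.02848.

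[OY] G. Orelowitz and T. Yu, *Lascoux expansion of the product of a Lascoux and a stable Grothendieck*, arXiv:2312.01647.

[RS] V. Reiner and M. Shimozono, *Key polynomials and a flagged Littlewood–Richardson rule*, J. Combin. Theory Ser. A 70 (1995).

[RY] V. Reiner and A. Yong, *The "Grothendieck to Lascoux" conjecture*, arXiv:2102.12399.

[SY] M. Shimozono and T. Yu, *Grothendieck-to-Lascoux expansions*, Trans. Amer. Math. Soc. 376 (2023).

[WY] B. Wyser and A. Yong, *Polynomials for symmetric orbit closures in the flag variety*, Transform. Groups 22 (2017).
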